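\documentclass[11pt]{article}
\usepackage[a4paper,text={160truemm,240truemm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hK}{\widehat K}
\newcommand{\ub}{\overline u}
\newcommand{\Lm}{L_{\rm max}}
\DeclareMathOperator{\re}{Re}

\title{From a Turing instability to stable large periodic patterns in a
three-component reaction-diffusion system with order one coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary periodic patterns in a singularly perturbed three-component
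FitzHugh--Nagumo system. Brown, Derks, van Heijster and Lloyd constructed such
patterns when at most one of the three coupling parameters is of order one. We
allow all three to be of order one. When both slow components are inhibitors, we
determine exactly for which parameters and periods there is a pattern with two
fast transitions. We prove that it is unique, and spectrally stable against
perturbations of every wavelength. When both are activators, we construct
unstable patterns of every period. Patterns with one fast transition are obtained
for all signs of the coupling. Finally, we prove that the branch created at the
Turing instability, with its period held fixed, passes through both types of
pattern and reaches a second Turing point. Varying the period connects this
branch to the stable large patterns.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 34E15, 35B10, 35B32, 35B35, 35K57

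\section{Introduction}

Periodic patterns in reaction-diffusion systems are usually analysed in one of
two limits. Near a Turing instability they are small and almost sinusoidal. Far
from onset, if the activator diffuses slowly, they consist of spikes or sharp
interfaces. Numerical continuation passes easily from one limit to the other, but
the two analyses apply in disjoint parameter ranges. In this paper we join them
for the gas-discharge model \cite{P97}
\begin{equation}\label{pde}
\begin{aligned}
U_t&=\eps^2U_{xx}+U-U^3-(AV+BW+C),\\
\tau V_t&=V_{xx}+U-V,\\
\theta W_t&=D^2W_{xx}+U-W,
\end{aligned}
\end{equation}
where $x\in\R$, $0<\eps\ll1$, $D>1$ and $\tau,\theta>0$.

Most rigorous work on \eqref{pde} assumes $A,B,C=\cO(\eps)$; see \cite{DHK,HDK}
for pulses and \cite{H18} for periodic patterns. Brown, Derks, van Heijster and
Lloyd \cite{BDHL} let $A$ be of order one while keeping $B,C=\cO(\eps)$. They
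obtained periodic patterns with one fast transition for $0<A<2/3$. They also
obtained patterns with two fast transitions, for every period if $A<2/3$ and for
periods below an explicit bound otherwise. They leave open the case of order one
$B$ and $C$, and the stability of their new patterns. The link with the Turing
instability rests there on numerical continuation and on limits of the leading
order profiles.

More is known for two components. Layer solutions were constructed in
\cite{Fife,MTH}, their stability on an interval was studied in \cite{NF}, and
their disappearance at a fold of the slow manifold in \cite{KWW}. Nishiura
\cite{N82} studied global branches when the inhibitor diffuses very fast, by
reduction to a shadow system. That reduction does not apply at the critical
wavelength. Recently, periodic solutions near singular Turing points have been
identified as spatial canards \cite{VDK,JDKV}, with a rigorous treatment for a
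general two-component class in \cite{JKV}. We know of no earlier proof that the
branch with the critical wavelength reaches the interface patterns.

For order one $B$, the slow flow of \eqref{pde} is four dimensional and the phase
plane analysis of \cite{BDHL} is unavailable. We replace it by a change of
variables that makes the slow problem cooperative. This is reminiscent of the
quasimonotone transformation of the two-component system used in \cite{RS}, but
the transformation is different. Stability follows from an exact identity for the
second variation, together with the skew-gradient structure (compare \cite{Y}).
Near the Turing point we follow the branch in a cone of functions with decreasing
Fourier coefficients. Such cones go back to the work of Benjamin, Bona and Bose
\cite{BBB} on solitary waves.

The paper is organised as follows. Section~\ref{S:res} states
Theorems~\ref{T1}--\ref{T4}, and section~\ref{S:set} sets up the slow-fast
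structure. Patterns with one and with two fast transitions are treated in
sections~\ref{S:one} and~\ref{S:two}. Section~\ref{S:tur} establishes the
connection with the Turing instability. We close with a discussion of what
remains open. Two lemmas are proved in the appendices.

\section{Existence, stability and connection results}\label{S:res}

Put $f(u)=u^3-u$ and $G_d=(1-d^2\partial_x^2)^{-1}$. A bounded stationary
solution $(u,v,w)$ has $v=G_1u$ and $w=G_Du$. Hence the stationary problem is
\begin{equation}\label{st}
-\eps^2u''+f(u)+\cK u+C=0,\qquad \cK=AG_1+BG_D .
\end{equation}
The symbol of $\cK$ is $\hK(k)=A/(1+k^2)+B/(1+D^2k^2)$, and we write
$\Sigma=A+B$. Even $2L$-periodic solutions are identified with solutions on
$[0,L]$ under Neumann conditions.

\begin{hypothesis}\label{H}
$D>1$ is fixed and $(A,B,C)=(A_0,B_0,C_0)+\cO(\eps)$ with $A_0,B_0,C_0\in\R$.
\end{hypothesis}

This assumption is in force throughout, except that $C$ sometimes serves as a
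continuation parameter. A subscript $0$ on $\Sigma$ or $\hK$ refers to the
limiting parameters. The setting of \cite{BDHL} is $B_0=C_0=0$.

We begin with one fast transition. For $1/\sqrt3<|\ub|<1$, let $u_h(\xi;\ub)$ be
the even solution of $u_{\xi\xi}=f(u)-f(\ub)$ that is homoclinic to $\ub$.

\begin{theorem}\label{T1}
Let $L>0$, $f(\ub_0)+\Sigma_0\ub_0+C_0=0$ and $1/\sqrt3<|\ub_0|<1$. Suppose that
$f'(\ub_0)+\hK_0(n\pi/L)\ne0$ for all integers $n\ge0$, which is automatic if
$A_0,B_0\ge0$. Then for small $\eps$ there is an even $2L$-periodic stationary
solution with
\[
u(x)=u_h(x/\eps;\ub_0)+\cO(\eps),\qquad v(x),\,w(x)=\ub_0+\cO(\eps),\qquad |x|\le L .
\]
It is unstable for all $\tau,\theta$.
\end{theorem}

We say that a family of $2L$-periodic solutions, indexed by $\eps\to0$ or by a
sequence of such values, has \emph{two fast transitions} if the following holds
after a translation. There are $\delta,R>0$ independent of $\eps$, and
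$\ell_\eps\in[\delta,L-\delta]$, such that $u(\pm\ell_\eps)=0$ and
\[
u\ge\tfrac1{\sqrt3}+\delta\ \text{ for }|x|\le\ell_\eps-R\eps,\qquad
u\le-\tfrac1{\sqrt3}-\delta\ \text{ for }\ell_\eps+R\eps\le|x|\le L .
\]
So the plateaus follow the two hyperbolic branches of the slow manifold. These
branches are $u=h_\pm(z)$. Here $h_+(z)>1/\sqrt3$ solves $f(u)+z=0$ for
$z<z_f:=2/(3\sqrt3)$, and $h_-(z)=-h_+(-z)$. The \emph{reduced problem} asks for
$\ell\in(0,L)$ and a function $z$ on $[0,L]$ with
\begin{equation}\label{red}
z=\cK u^0+C,\qquad z(\ell)=0,\qquad
u^0=\begin{cases}h_+(z)&\text{on }[0,\ell],\\ h_-(z)&\text{on }(\ell,L].\end{cases}
\end{equation}
Let $u^c$ be the continuous function equal to $u^0-1$ on $[0,\ell]$ and to
$u^0+1$ on $(\ell,L]$, and let $H(\xi)=-\tanh(\xi/\sqrt2)$. The next result
treats two inhibitors.

\begin{theorem}\label{T2}
Let $A_0,B_0\ge0$ and $\Sigma_0>0$. There is
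$\Lm=\Lm(A_0,B_0,C_0,D)\in[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] $\Lm>0$ if and only if $|C_0|<\Sigma_0$. In that case $\Lm=\infty$ if
and only if
\[
\Sigma_0<\tfrac23+\sqrt3\,|C_0|,\qquad\text{or}\qquad
\Sigma_0=\tfrac23+\sqrt3\,|C_0|\ \text{ and }\ A_0B_0>0 .
\]
\item[(ii)] A family of $2L$-periodic solutions with two fast transitions exists
if and only if $L<\Lm$. It is then defined for all small $\eps$, and any two such
families agree up to translation for small $\eps$. The solutions are even, and
\begin{equation}\label{asy}
u(x)=u^c(x)+H\big((x-\ell_\eps)/\eps\big)+\cO(\eps)\ \text{ on }[0,L],
\qquad \ell_\eps=\ell+\cO(\eps),
\end{equation}
where $(\ell,z)$ is the unique solution of \eqref{red} with parameters
$(A_0,B_0,C_0)$.
\item[(iii)] For $L<\Lm$ there is $c_0>0$ such that, for small $\eps$ and
$\tau,\theta\le c_0/\eps$, the spectrum of the linearisation on $L^2(\R)^3$ lies
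in $\{\re\lambda<0\}\cup\{0\}$. Zero is a Bloch eigenvalue only for co-periodic
perturbations, and there it is algebraically simple. The solution is unstable if
$\tau=\theta\ge1/(c_0\eps)$.
\end{enumerate}
\end{theorem}

A finite positive $\Lm$ is the half-period at which the longer plateau reaches
the fold. For $B_0=C_0=0$ and $A_0\ge2/3$ this length is computed in
\cite[\S5.2]{BDHL} to be
$6\log\big[(\sqrt6+\sqrt{9A_0-2})/(\sqrt2+\sqrt{9A_0-6})\big]$. Thus the
sufficient condition in \cite[Theorem 3]{BDHL} is also necessary. The range
$A_0<0$ of that theorem extends as follows.

\begin{theorem}\label{T3}
Let $A_0,B_0\le0$ and $|C_0|<|\Sigma_0|$. For every $L>0$ there is a family of
even $2L$-periodic solutions with two fast transitions, defined for all small
$\eps$, with $u$ decreasing on $[0,L]$. These solutions are unstable for all
$\tau,\theta$.
\end{theorem}

Finally we turn to the Turing instability. Suppose that
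\begin{equation}\label{pos}
\Sigma_0>0,\qquad \kappa:=A_0+B_0/D^2>0 .
\end{equation}
This includes the setting of Theorem~\ref{T2} and some couplings of mixed sign.
For small $\eps$ we then have $\hK>0$, and $k^2\hK(k)\to A+B/D^2$ as
$k\to\infty$. A constant state $\ub$ has a stationary mode of wavenumber $k$ if
$f'(\ub)+\eps^2k^2+\hK(k)=0$. As $f'(\ub)$ decreases, this first happens at the
minimiser $k_T$ of $\eps^2k^2+\hK(k)$, which satisfies $\eps^2k_T^4\to\kappa$.
This gives two \emph{Turing points}, with $\ub=\mp1/\sqrt3+\cO(\eps)$ and
$C=\pm(\Sigma_0-\frac23)/\sqrt3+\cO(\eps)$. Put $L_T=\pi/k_T$. Connectedness
below refers to $(L,C,u(L\,\cdot))\in\R^2\times C[0,1]$, with $\eps,A,B$ fixed.

\begin{theorem}\label{T4}
Assume \eqref{pos} and let $\delta>0$. For small $\eps$ there is a connected set
$\mathcal B$ of even $2L_T$-periodic solutions $(C,u)$ of \eqref{st}. It contains
both Turing points and otherwise consists of nonconstant solutions. It contains
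\begin{enumerate}
\item[(a)] for each $\ub$ with $1/\sqrt3+\delta\le|\ub|\le1-\delta$, a solution
equal to $u_h(x/\eps;\ub)+o(1)$ on $[-L_T,L_T]$, up to a shift by $L_T$;
\item[(b)] for each $C$ with $|C|\le\Sigma_0-\delta$, a solution equal to
$H((x-\ell_\eps)/\eps)+o(1)$ on $[0,L_T]$, where
$\ell_\eps/L_T=\frac12(1-C/\Sigma_0)+o(1)$.
\end{enumerate}
Moreover, for small $\eps$, each solution of Theorem~\ref{T1} (up to a shift by
$L$) and of Theorem~\ref{T2} is joined to $\mathcal B$ by a path of nonconstant
periodic solutions along which $L$ and $C$ vary.
\end{theorem}

\section{The linearisation and the slow-fast structure}\label{S:set}

Below, $c$ denotes positive constants independent of $\eps$. Apart from the
$\cO(\eps)$ error estimates, the proofs use only that $(A,B,C)$ converges.

\subsection{Preliminaries}

Evaluating \eqref{st} at a maximum of $|u|$ gives
$\|u\|_\infty^3\le(1+|A|+|B|)\|u\|_\infty+|C|$. So periodic solutions are
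uniformly bounded, $u'=\cO(1/\eps)$, and $v,w$ are bounded in $C^2$.

Put $\cS=-\eps^2\partial_x^2+f'(u)$ and
\[
\cL(\lambda)=\lambda+\cS+A(\tau\lambda+G_1^{-1})^{-1}+B(\theta\lambda+G_D^{-1})^{-1},
\qquad \cL=\cL(0)=\cS+\cK .
\]
The $L^2(\R)$ spectrum of the linearisation of \eqref{pde} is the union of its
eigenvalues on the Bloch spaces $\phi(x+2L)=e^{i\gamma}\phi(x)$, $|\gamma|\le\pi$.
A number $\lambda$ with $\re\lambda\ge0$ is such an eigenvalue exactly when
$\cL(\lambda)$ has a kernel. For real $\lambda\ge0$ the operator $\cL(\lambda)$
is self-adjoint. Its lowest eigenvalue is continuous in $\lambda$ and positive
for large $\lambda$. Therefore
\begin{equation}\label{test}
\text{the solution is unstable if }\langle\cL(\lambda)\phi,\phi\rangle<0
\text{ for some $\phi$ and some }\lambda\ge0 .
\end{equation}

We use the global bifurcation theorem \cite{Rab,Kie} in the following form.
Consider $\phi=F(\alpha,\phi)$, with $F$ smooth and compact and $F(\alpha,0)=0$.
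Suppose that a simple eigenvalue of $I-F_\phi(\alpha,0)$ crosses zero
transversally at $\alpha_*$, and let $\cN$ be a bounded open neighbourhood of
$(\alpha_*,0)$. Then the closure of the set of nontrivial solutions has a compact
connected subset in $\overline\cN$ that contains $(\alpha_*,0)$ and either meets
$\partial\cN$ or contains another trivial solution.

\subsection{The singular limit}

Write $z_\eps=\cK u+C$ and $\|\rho\|_\eps^2=\int(\eps^2|\rho'|^2+|\rho|^2)$, with
integrals taken over one period.

\begin{lemma}\label{Llim}
Consider a family with two fast transitions. Along a subsequence,
$\ell_\eps\to\ell$, $z_\eps\to z$ in $C^1$, and
$u(\pm(\ell_\eps+\eps\xi))\to H(\xi)$ in $C^2_{\rm loc}$. If the solutions are
even, then $(\ell,z)$ solves \eqref{red} with the limiting parameters, and
\eqref{asy} holds with errors $o(1)$. Furthermore, for small $\eps$,
\begin{gather}
\langle\cS\rho,\rho\rangle\ge c\|\rho\|_\eps^2\quad\text{if $\rho$ vanishes on }
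\pm\ell_\eps+2L\mathbb Z,\label{pin}\\
u'(x)=\cO\big(1+\eps^{-1}e^{-c\,||x|-\ell_\eps|/\eps}\big)\ \text{ for }|x|\le L,
\qquad u''(0),\,u''(L)=\cO(1/\eps).\label{der}
\end{gather}
If $A_0,B_0\ge0$, the solutions are even for small $\eps$.
\end{lemma}

\begin{proof}
The convergence of $z_\eps$ follows by compactness. If $x_\eps\to x$, a
subsequence of $u(x_\eps+\eps\xi)$ converges to a bounded solution of
$V''=f(V)+z(x)$. On a half-line where $|V|\ge1/\sqrt3+\delta$, the equation
$V'''=f'(V)V'$ forces $V'$ to decay exponentially. If this inequality holds on
all of $\R$, then $V$ is constant. So away from the transitions $V=h_\pm(z(x))$.
At a transition $V$ is heteroclinic, which forces $z(\pm\ell)=0$ and gives the
limit $H$. This proves the convergence statements.

On $(0,R)$ the function $|H|$ is positive and increasing, and
$-|H|''+f'(H)|H|=2|H|^3$. Hence $-\partial_\xi^2+f'(H)$ is positive definite on
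$(0,R)$ with a Dirichlet condition at $0$ and a Neumann condition at $R$. Since
$f'(u)\ge c$ on the plateaus, \eqref{pin} follows.

Next, $\cS u'=-z_\eps'=\cO(1)$. The comparison principle on the plateaus gives
the bound on $u'$. Near $0$ and $L$ it follows that $u'=\cO(1)$ and
$u'''=\cO(\eps^{-2})$. Interpolation bounds $u''$.

Finally, $\rho=u(x)-u(-x)$ vanishes at $\pm\ell_\eps$. It solves
$(\cS+\cK)\rho=0$ with $f'(u)$ replaced by the mean of $f'$ between $u(-x)$ and
$u(x)$. The proof of \eqref{pin} applies to this potential too. If
$A_0,B_0\ge0$, then $\cK\ge-o(1)$, and so $\rho=0$.
\end{proof}

\subsection{Persistence of slow profiles}

We now prescribe the position of the transition and treat $C$ as an unknown. To
include short periods, we rescale $[0,L]$ to $[0,1]$. Then $\eps$ becomes
$\eta=\eps/L$, $\ell$ becomes $s=\ell/L$, and $\cK$ becomes the operator $\cK^L$
with eigenvalues $\hK(n\pi/L)$. Set $\cK^0u=\Sigma\int_0^1u$. For bounded $L$,
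these operators have bounded kernels, they are bounded from $L^\infty$ to
$W^{2,\infty}$, and $\cK^L-\cK^0=\cO(L^2)$.

A \emph{slow profile} is a solution $(A,B,L,s,C,z)$ of the rescaled problem
\eqref{red}, where we allow $L\ge0$ and $s\in[0,1]$. The function
$q=1/f'(u^0)>0$ is continuous, since it equals $1/2$ on both sides of $s$. We
call the profile \emph{regular} if
\begin{equation}\label{reg}
\zeta=\dot C-\cK^L(q\zeta),\qquad \zeta(s)=0
\end{equation}
has only the solution $(\zeta,\dot C)=(0,0)$. Apply the implicit function theorem
in $C[0,1]\times\R$ to the equations $z=\cK^Lu^0+C$ and $(\cK^Lu^0)(s)+C=0$. It
shows that near a regular profile the profiles are regular and form a Lipschitz
graph $(C,z)=(C^0,z^0)(A,B,L,s)$. For $L=0$ the profiles are $z=0$,
$C=\Sigma(1-2s)$, and they are regular.

\begin{lemma}\label{Lper}
Let $\mathcal P$ be a compact set of regular profiles. There are $r,R>0$ with the
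following property. Take a profile in $\mathcal P$ and $\eta>0$ with
$m:=\min(s,1-s)\ge R\eta$, and put $u_{\rm a}=u^c+H((x-s)/\eta)$. Then the Neumann
problem
\[
-\eta^2u''+f(u)+\cK^Lu+C_\eta=0,\qquad u(s)=0,
\]
has exactly one solution $(u,C_\eta)$ with
$\|u-u_{\rm a}\|_\infty+|C_\eta-C|\le r$. It depends continuously on the profile
and on $\eta$, and this distance is $\cO(\eta+e^{-m/\eta})$.
\end{lemma}

\begin{proof}
Let $N=(2-\eta^2\partial_x^2)^{-1}$ with Neumann conditions. On
$C[0,1]\times\R$ define
\[
F(u,C)=\big(u-N(2u-f(u)-\cK^Lu-C),\ u(s)\big).
\]
Since $(u^c)'=-qz'$, the function $u^c$ is bounded in $W^{2,\infty}$, and
$u^c(s)=0$. Writing $H$ for $H((x-s)/\eta)$, we get
\[
-\eta^2u_{\rm a}''+f(u_{\rm a})+\cK^Lu_{\rm a}+C
=f(u_{\rm a})-f(H)-f(u^0)+\cO(\eta)=\cO(\eta).
\]
The last step holds because the difference is
$\cO(|u^c|(1-|H|))=\cO(|x-s|e^{-|x-s|/\eta})$. At the end points
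$\eta u_{\rm a}'=\cO(e^{-m/\eta})$. Thus $F(u_{\rm a},C)=\cO(\eta+e^{-m/\eta})$.
The map $F$ has uniformly bounded second derivatives on bounded sets, and $F'$ is
Fredholm of index zero. By the contraction principle, it suffices to bound
$F'(u_{\rm a},C)$ from below, uniformly for large $R$.

Suppose this fails. Then there is a convergent sequence of profiles with
$m/\eta\to\infty$, and there are $(\phi,\dot C)$ of norm one with
$F'(\phi,\dot C)\to0$. Subtract the first component of $F'(\phi,\dot C)$ from
$\phi$. We may then assume that $\phi$ satisfies Neumann conditions, that
$\phi(s)\to0$, and that
\[
-\eta^2\phi''+f'(u_{\rm a})\phi+\cK^L\phi+\dot C\to0\quad\text{uniformly}.
\]
Along a subsequence, $\dot C$ converges and $\cK^L\phi+\dot C\to\zeta$ uniformly.

Rescaling about $s$ gives a bounded solution of $-\Phi''+f'(H)\Phi+\zeta(s)=0$
with $\Phi(0)=0$. Testing with $H'$ shows that $\zeta(s)=0$. Then $\Phi$ is a
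multiple of $H'$, so $\Phi=0$. Rescaling about points at distance $\gg\eta$ from
$s$, after reflection in the end points, gives a bounded solution of
$-\Phi''+\Phi/q+\zeta=0$ on $\R$ with constant coefficients. This is the constant
$-q\zeta$. Hence $\phi\to-q\zeta$ uniformly, and the limit solves \eqref{reg}.
Regularity gives $(\phi,\dot C)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T1}: one fast transition}\label{S:one}

By the symmetry $(u,C)\mapsto(-u,-C)$ we may take $\ub_0<0$. Let $\ub<0$ be a
constant solution with $\mu=f'(\ub)\in(0,2)$. Set
$u=\ub+\mu\Phi(\sqrt\mu\,x/\eps)/(3|\ub|)$ and $\Lambda=L\sqrt\mu/\eps$. Then
\eqref{st} becomes
\begin{equation}\label{spike}
\Phi=T(\Phi^2-b\Phi^3)\ \text{ in }H^1(0,\Lambda),\qquad
b=\frac{\mu}{3(1+\mu)}<\frac29 .
\end{equation}
Here $T$ multiplies $\cos(\xi_n\xi)$ by $(1+\xi_n^2+\vartheta_n)^{-1}$, where
$\xi_n=n\pi/\Lambda$ and $\vartheta_n=\hK(n\pi/L)/\mu$. Let $T_0$ be the same
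operator with all $\vartheta_n=0$. By Parseval's identity,
\begin{equation}\label{TT}
\|T-T_0\|_{L^1\to H^1}^2\le\frac2\Lambda\sum_{n\ge0}
\frac{\vartheta_n^2}{(1+\xi_n^2)(1+\xi_n^2+\vartheta_n)^2}.
\end{equation}
The homoclinic solution of $-\Phi''+\Phi=\Phi^2-b\Phi^3$ is
$\Phi_b(\xi)=3/(1+\sqrt{1-9b/2}\,\cosh\xi)$.

\begin{lemma}\label{Lsp}
Let $b_1<2/9$. There are $r,r'>0$ with the following property. If
$0\le b\le b_1$ and $\Lambda^{-1}+\|T-T_0\|_{L^1\to H^1}\le r'$, then
\eqref{spike} has exactly one solution with
$\|\Phi-\Phi_b\|_{H^1(0,\Lambda)}\le r$. It depends continuously on the data, and
its distance from $\Phi_b$ tends to zero with $\Lambda^{-1}+\|T-T_0\|$.
\end{lemma}

\begin{proof}
The map $\Phi\mapsto\Phi^2-b\Phi^3$ is smooth from $H^1$ to $L^1$, with bounds
independent of $\Lambda\ge1$. The residual of $\Phi_b$ for $T=T_0$ is
exponentially small in $\Lambda$. It remains to bound $I-T_0Q_b$ from below for
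large $\Lambda$, where $Q_b=2\Phi_b-3b\Phi_b^2$. Suppose $\|\phi\|_{H^1}=1$ and
$\phi-T_0Q_b\phi\to0$ as $\Lambda\to\infty$. A subsequence converges locally
uniformly to an even $H^1$ solution of $-\phi''+\phi=Q_b\phi$. The decaying
solutions are multiples of the odd function $\Phi_b'$, so the limit is zero.
Since $Q_b$ decays, $Q_b\phi\to0$ in $L^2$. Hence $\phi\to0$, a contradiction.
\end{proof}

In Theorem~\ref{T1}, the condition for $n=0$ says that $\ub_0$ is a simple root.
So there is a constant solution $\ub=\ub_0+\cO(\eps)$. We have
$\vartheta_n=\cO((1+n)^{-2})$, and the hypothesis gives
$|1+\xi_n^2+\vartheta_n|\ge c$. By \eqref{TT}, $\|T-T_0\|^2=\cO(\eps)$, and
Lemma~\ref{Lsp} provides a solution.

For the error estimate, let $\rho=(T-T_0)(\Phi^2-b\Phi^3)$. Then
$\|\rho\|_\infty=\cO(\Lambda^{-1}\sum|\vartheta_n|)=\cO(\eps)$. So $\Phi-\rho$
solves the equation with $T=T_0$ up to an $H^1$ error $\cO(\eps)$. By the uniform
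invertibility just proved, it is within $\cO(\eps)$ of $\Phi_b$. This gives the
estimate for $u$. Those for $v,w$ follow because $\|u-\ub\|_{L^1}=\cO(\eps)$.

The operator $-\partial_\xi^2+f'(u_h)$ has the sign-changing kernel element
$u_h'$. Its quadratic form is therefore negative on some compactly supported
$\psi$. For $\phi=\psi(x/\eps)$ we get
$\langle\cS\phi,\phi\rangle\le-c\eps$ and $\langle\cK\phi,\phi\rangle=\cO(\eps^2)$.
Instability follows from \eqref{test}. \qed

\section{Periodic solutions with two fast transitions}\label{S:two}

\subsection{The reduced problem is cooperative}

Let $A,B\ge0$ and $\Sigma>0$. Define
\[
d_2^2=\frac{AD^2+B}{\Sigma}\in[1,D^2],\qquad d_1=\frac D{d_2},\qquad
\beta=\frac{(d_2^2-1)(D^2-d_2^2)}{d_2^4}\ge0 .
\]
Note that $\beta=0$ exactly when $AB=0$. Division of polynomials gives
\[
\frac{\Sigma}{\hK(k)}=\frac{(1+k^2)(1+D^2k^2)}{1+d_2^2k^2}
=1+d_1^2k^2+\beta\Big(1-\frac1{1+d_2^2k^2}\Big).
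\]
With $\omega=G_{d_2}z$, the equation $z=\cK u^0+C$ is thus equivalent to the
Neumann problem
\begin{equation}\label{coop}
-d_1^2z''+z+\beta(z-\omega)=\Sigma u^0+C,\qquad -d_2^2\omega''+\omega=z .
\end{equation}
Since $h_\pm$ are decreasing and $\beta\ge0$, this system has a maximum
principle. In Appendix~\ref{A:red} we use it to prove the following.

\begin{lemma}\label{Lred}
Let $A,B\ge0$ and $\Sigma>0$. There is a number $\Lm$, satisfying
Theorem~\ref{T2}(i) for these parameters, such that \eqref{red} has a solution if
and only if $L<\Lm$. The solution is unique and regular, with $z''(0)<0<z''(L)$
and $\partial_sC^0<0$. It depends continuously on $L$, and as $L\to0$ it tends to
the profile $z=0$, $s=\frac12(1-C/\Sigma)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{T2}: two inhibitors}

\paragraph{Existence.}
Lemmas~\ref{Llim} and~\ref{Lred} show that $L<\Lm$ is necessary. Let $L<\Lm$, and
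let $s_0=\ell/L$ be given by Lemma~\ref{Lred} for $(A_0,B_0,C_0)$. Apply
Lemma~\ref{Lper} to the nearby profiles. For $s$ near $s_0$ it gives solutions
depending continuously on $s$, with
$C_\eta(s)=C^0(A_0,B_0,L,s)+\cO(\eps)$. Since $\partial_sC^0<0$, the intermediate
value theorem gives $s=s_0+\cO(\eps)$ with $C_\eta(s)=C$. This solution satisfies
\eqref{asy} and has two fast transitions.

\paragraph{The second variation.}
Consider any family with two fast transitions. It is even by Lemma~\ref{Llim}, so
$u',v',w'$ vanish on $L\mathbb Z$. Each cell $I_j=[jL,(j+1)L]$ contains one
transition point $x_j$, where $|u'(x_j)|\ge c/\eps$. Given a Bloch function
$\phi\in H^1_{\rm loc}$, put
\[
t_j=\phi(x_j)/u'(x_j),\qquad \sigma_j=t_j-t_{j-1},\qquad
(p,p_v,p_w)=t_j\,(u',v',w')\ \text{ on }I_j .
\]
Then $\rho=\phi-p$ vanishes at all $x_j$, so \eqref{pin} applies to it. Let $|t|$
and $|\sigma|$ be the Euclidean norms over one period. By Lemma~\ref{Llim},
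$\|p\|^2\ge c|t|^2/\eps$ and $\|p\|_{L^1}=\cO(|t|)$.

For $g\in\{u,v,w\}$, let $m_g=\sum_j\sigma_jg''(jL)\delta_{jL}$, a sum of Dirac
masses. Differentiating the stationary equations on each cell gives
\begin{equation}\label{cell}
\cS p=-Ap_v-Bp_w-\eps^2m_u,\qquad G_1p=p_v+G_1m_v,\qquad G_Dp=p_w+D^2G_Dm_w .
\end{equation}
Hence $\cL p=-\eps^2m_u+AG_1m_v+BD^2G_Dm_w$. Write
$\|m\|_{-d}^2=\langle G_dm,m\rangle$. Since $p,p_v,p_w$ vanish on $L\mathbb Z$,
we obtain the exact identity
\begin{equation}\label{id}
\langle\cL\phi,\phi\rangle=\langle\cS\rho,\rho\rangle
-2\eps^2\re\langle m_u,\rho\rangle
+A\|\rho+m_v\|_{-1}^2+B\|\rho+D^2m_w\|_{-D}^2 .
\end{equation}

We estimate its terms. By \eqref{der} and
$\|\rho\|_\infty=\cO(\eps^{-1/2}\|\rho\|_\eps)$, the second term is
$\cO(\sqrt\eps\,|\sigma|\,\|\rho\|_\eps)$. Replacing $A,B$ by $A_0,B_0$ in the
last two terms costs $o(1)(\|\rho\|^2+|\sigma|^2)$. At the points $jL$, the
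quantity $A_0v''+B_0w''$ converges to $z''\ne0$. For Dirac masses on
$L\mathbb Z$, the norm $\|\cdot\|_{-d}$ is equivalent to the Euclidean norm of the
masses, uniformly in $\gamma$. Therefore
\[
A_0\|m_v\|_{-1}^2+B_0\|D^2m_w\|_{-D}^2\ge c|\sigma|^2 .
\]
Now use $\|\rho+m\|_{-d}^2\ge a(\frac12\|m\|_{-d}^2-\|\rho\|^2)$, valid for
$0<a\le1$, with a small fixed $a$. Together with \eqref{pin} this gives
\begin{equation}\label{coer}
\langle\cL\phi,\phi\rangle\ge c\big(\|\rho\|_\eps^2+|\sigma|^2\big)
\qquad\text{for all }\gamma .
\end{equation}
The right-hand side vanishes only if $\phi$ is a multiple of $u'$. For
$\phi\neq0$ this forces $\gamma=0$.

\paragraph{Uniqueness.}
By Lemmas~\ref{Llim} and~\ref{Lred}, any family with two fast transitions
eventually lies in the uniqueness ball of Lemma~\ref{Lper}, with $s\to s_0$.
Suppose two such families differ along a sequence. Then $C_\eta$ takes the same
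value at two different points tending to $s_0$, and it has an extremum at some
$s_*$ between them. So $C_\eta$ is not injective on any neighbourhood of $s_*$.
The solution at $s_*$ has a simple zero there, so nearby values of $s$ give
distinct solutions. However, the solutions at $s_*$ form a family with two fast
transitions and the same limiting parameters. By \eqref{coer}, their operator
$\cL$ has no even kernel. Hence they are locally unique for each nearby value of
$C$, a contradiction.

\paragraph{Stability.}
Let $\cL(\lambda)\phi=0$ with $\re\lambda\ge0$ and $\phi\ne0$. Put
$\psi=(\tau\lambda+G_1^{-1})^{-1}\phi$ and
$\chi=(\theta\lambda+G_D^{-1})^{-1}\phi$. Then
$0\le\re\langle\psi,\phi\rangle\le\|\phi\|_{-1}^2$ and $\|\psi\|\le\|G_1\phi\|$,
and likewise for $\chi$. Also $\|\phi\|_{-d}=\cO(|t|+\|\rho\|)$. Since
$A_0,B_0\ge0$, the real part of $\langle\cL(\lambda)\phi,\phi\rangle=0$ gives
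\[
\langle\cS\phi,\phi\rangle\le o(1)(|t|^2+\|\rho\|^2).
\]
By \eqref{cell}, $\langle\cS p,p\rangle=\cO(|t|^2)$ and
$\langle\cS p,\rho\rangle=\cO(|t|\,\|\rho\|_\eps)$. So \eqref{pin} implies
$\|\rho\|_\eps=\cO(|t|)$. It follows that $\|\phi\|^2\ge c|t|^2/\eps$, and that
$\|G_1\phi\|^2$ and $\|G_D\phi\|^2$ are $\cO(\eps)\|\phi\|^2$. These bounds are
uniform in $\tau,\theta,\lambda,\gamma$.

The resolvent identity $\psi=G_1\phi-\tau\lambda G_1\psi$ and its analogue for
$\chi$ give
\[
\langle\cL\phi,\phi\rangle+\lambda\big[\|\phi\|^2-A\tau\langle\psi,G_1\phi\rangle
-B\theta\langle\chi,G_D\phi\rangle\big]=0 .
\]
The bracket equals $\|\phi\|^2(1+\cO(\eps\tau+\eps\theta))$, so it has positive
real part if $c_0$ is small. By \eqref{coer}, $\re\lambda\ge0$ is then possible
only for $\lambda=0$, $\gamma=0$ and $\phi$ a multiple of $u'$.

Finally, let
$E=\langle\cL'(0)u',u'\rangle=\|u'\|^2-A\tau\|v'\|^2-B\theta\|w'\|^2$. A
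generalised eigenfunction at zero requires $E=0$. For small $c_0$ we have $E>0$
whenever $\tau,\theta\le c_0/\eps$, so zero is algebraically simple. On the other
hand, $\|u'\|^2=\cO(1/\eps)$ and $A\|v'\|^2+B\|w'\|^2\ge c$. So $E<0$ for
$\tau=\theta\ge1/(c_0\eps)$, after decreasing $c_0$. Then \eqref{test} applies
with $\phi=u'$ and small $\lambda>0$. \qed

\subsection{Proof of Theorem~\ref{T3}: two activators}

Let $\cK_{\rm Dir}$ denote $\cK$ with Dirichlet conditions on $[0,L]$. The
Dirichlet Green's functions of $G_1$ and $G_D$ are comparable, so
$-\cK_{\rm Dir}$ has a positive kernel for small $\eps$. In particular,
$\hK(\pi/L)<\min(0,\hK(n\pi/L))$ for $n\ge2$.

Write $u=m+\varphi$ with $\varphi$ of mean zero. We regard $m$ as the parameter
and determine $C$ from the mean of \eqref{st}. The mode $\cos(\pi x/L)$ gives two
simple bifurcation points $m=\pm m_1$, where
$3m_1^2=1-\eps^2\pi^2/L^2-\hK(\pi/L)$. Near them the nonconstant solutions are
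monotone \cite{CR}. Near the other bifurcation points they are not, because a
combination of $\sin(n\pi x/L)$ with $n\ge2$ changes sign.

If $p=-u'$ is nonnegative and nonzero, then $\cS p=-\cK_{\rm Dir}p>0$. Hence
$p>0$ in $(0,L)$ and $p'\ne0$ at both ends. So monotonicity is an open and closed
property among nonconstant solutions. For a decreasing solution,
$u''(0)\le0\le u''(L)$ gives
\[
f(u(0))-f(u(L))\le(|A|+|B|)(u(0)-u(L)),
\]
which bounds $u$, and hence $C$, independently of $\eps$. The global bifurcation
theorem now gives a continuum of monotone solutions from $m_1$ to $-m_1$. After
reflecting the increasing ones, we may assume that all are nonincreasing. The
length $\ell$ of the set $\{u>0\}\subset[0,L]$ varies continuously along this
continuum from $L$ to $0$.

Consider such solutions with $\delta\le\ell\le L-\delta$, and let $\eps\to0$.
Along a subsequence, $u(\ell+\eps\xi)$ converges to a bounded monotone solution
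of $V''=f(V)+z_*$ with $V(0)=0$, where $z_*=\lim z_\eps(\ell)$. The limit is not
$V=0$, since $p>0$, $\cS p>0$ and $f'(0)=-1$ would contradict Sturm's comparison
theorem. So $V=H$ and $z_*=0$. By monotonicity, these solutions have two fast
transitions, and $|u|\ge1-o(1)$ at distance $\gg\eps$ from $\ell$.

The limiting operator $-\cK$ has a bounded positive kernel of mass $|\Sigma_0|$.
Therefore $C=-(\cK u)(\ell)+o(1)$ satisfies
\[
|\Sigma_0|-\cO(L-\ell)-o(1)\le C\le-|\Sigma_0|+\cO(\ell)+o(1),
\]
with $\cO$-constants independent of $\delta$. Fix $\delta$ small. Then $C$ lies
below the prescribed value whenever $\ell=\delta$, and above it whenever
$\ell=L-\delta$. By connectedness, the prescribed value is attained with
$\delta<\ell<L-\delta$.

For instability, take $\phi=|u'|$. On $[0,L]$ we have
$\langle\cL\phi,\phi\rangle=\langle(\cK-\cK_{\rm Dir})p,p\rangle$. For each
$G_d$, the Neumann kernel minus the Dirichlet kernel lies between two positive
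constants. So this expression is negative, and \eqref{test} applies. \qed

\begin{remark}\label{Rmix}
Lemma~\ref{Lper} needs no sign condition. Any regular solution of \eqref{red} at
which $C^0-C_0$ changes sign as a function of $s$ persists for small $\eps$. This
gives existence whenever $|C_0|<|\Sigma_0|$ and $L$ is small. However, uniqueness
can fail if $A_0B_0<0$. For fixed $L$ and small $A_0,B_0$,
\[
C^0=A_0\frac{\sinh(L-2\ell)}{\sinh L}+B_0\frac{\sinh((L-2\ell)/D)}{\sinh(L/D)}
+\cO(A_0^2+B_0^2).
\]
The leading part is the Melnikov function of \cite{H18,BDHL}. It changes sign
three times if $D\sinh(L/D)/\sinh L<-B_0/A_0<1$. For such a fixed ratio, small
$A_0$ and $C_0=0$, there are thus at least three solutions.
\end{remark}

\section{Proof of Theorem~\ref{T4}: the connection to the Turing instability}
\label{S:tur}

We take $L=L_T$ and parametrise the negative constant states by $\mu=f'(\ub)$.
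Thus $\ub=-\sqrt{(1+\mu)/3}$ and $C=-f(\ub)-\Sigma\ub$.

\subsection{The equation near the Turing point}

Let $\nu=\eps^2k_T^2$, so that $\nu/\eps\to\sqrt\kappa$. Put $\mu=\nu\alpha$ and
$u=\ub+\nu\phi(k_Tx)/(3|\ub|)$. Then \eqref{st} becomes
\begin{equation}\label{tur}
\phi=P_\eps\Big(-\alpha\phi+\phi^2-\frac{\nu}{3(1+\nu\alpha)}\phi^3\Big),
\end{equation}
where $P_\eps$ divides the $n$th Fourier coefficient by
$m_\eps(n)=n^2+\hK(nk_T)/\nu$. We work in the Banach algebra of real even
functions $\phi=\sum a_ne^{inx}$ with norm $\|\phi\|=\sum(1+|n|)|a_n|$. The
Turing point is $(\alpha,\phi)=(-m_\eps(1),0)$.

As $\eps\to0$, $m_\eps(0)\to\infty$ and $m_\eps(n)\to n^2+n^{-2}$ for $n\neq0$.
So $P_\eps$ converges in norm to a compact operator, and the limit of \eqref{tur}
is
\begin{equation}\label{ost}
a_0=0,\qquad M(n)a_n=\sum_{j\in\mathbb Z}a_ja_{n-j}\quad(n\ne0),\qquad
M(n)=n^2+n^{-2}+\alpha .
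\end{equation}
This is the travelling wave equation of the Ostrovsky model. A \emph{cone
solution} is a nonzero solution of \eqref{ost} with $a_1\ge a_2\ge\dots\ge0$.
Given $\alpha_0>0$, let $\Gamma$ consist of the point $(-2,0)$, the cone solutions
with $\alpha\le\alpha_0$, and their shifts by $\pi$. The following is proved in
Appendix~\ref{A:cone}.

\begin{lemma}\label{Lcone}
\begin{enumerate}
\item[(i)] $\Gamma$ is compact and lies in $\{\alpha\ge-2\}$.
\item[(ii)] $\Gamma$ has a neighbourhood in which every nonzero solution of
\eqref{ost} with $\alpha\le\alpha_0$ belongs to $\Gamma$.
\item[(iii)] Uniformly over cone solutions,
$\|\alpha^{-1}\phi(\cdot/\sqrt\alpha)-\Phi_0\|_{H^1(0,\pi\sqrt\alpha)}\to0$ as
$\alpha\to\infty$.
\end{enumerate}
\end{lemma}

\subsection{Joining the three regimes}

We choose first $\mu_1<2$, then $\alpha_0$, and finally $\eps$.

\paragraph{Interfaces.}
Apply Lemma~\ref{Lper} to the profiles with small $L$, all $s\in[0,1]$, and
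$(A,B)$ near $(A_0,B_0)$. For $L=L_T$ we have $\eta=\eps/L_T\to0$ and $u^c\to0$.
We obtain an arc $\mathcal B_3$ of solutions, parametrised by
$s\in[R\eta,1-R\eta]$. On compact subsets of $0<s<1$ it has
$C=\Sigma_0(1-2s)+o(1)$, which gives (b).

As $\mu\to2$, we have $\ub\to-1$, and the corresponding value of $C$ tends to
$\Sigma$. The formula for $\Phi_b$ shows that $u_h$ then has a zero
$\xi_*\to\infty$, and that $u_h-H(\cdot-\xi_*)\to0$ uniformly on $[0,\infty)$.
Fix $\mu_1$ so close to $2$ that $|\ub|>1-\delta$ and $\xi_*>R+1$, and that
$|C-\Sigma|$ and this difference are both below $r/4$. Here $r$ is the radius in
Lemma~\ref{Lper}.

\paragraph{Spikes.}
By \eqref{pos}, $0<\hK(k)=\cO(k^{-2})$. So in \eqref{spike} we have
$0<\vartheta_n=\cO(\eps^2/(\mu\xi_n)^2)$, and \eqref{TT} gives
\[
\|T-T_0\|^2\le\frac2\Lambda\sum_{n\ge0}\min(1,\vartheta_n)^2
=\cO\Big(\frac1\Lambda+\frac\eps\mu\Big).
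\]
If $\nu\alpha_0\le\mu\le\mu_1$ and $L\ge L_T$, then $\Lambda\ge\pi\sqrt{\alpha_0}$
and $\eps/\mu=\cO(1/\alpha_0)$. Fix $\alpha_0$ so large that Lemma~\ref{Lsp}
applies throughout this range, and that the norm in Lemma~\ref{Lcone}(iii) at
$\alpha_0$ is less than half the radius in Lemma~\ref{Lsp}. For $L=L_T$ we obtain
an arc $\mathcal B_2$, parametrised by $\mu\in[\nu\alpha_0,\mu_1]$, which gives
(a) for $\ub<0$.

Its end point at $\mu_1$ equals $u_h(x/\eps)+o(1)$. It has a zero at some $s$
with $s/\eta\to\xi_*$. By the choice of $\mu_1$ it lies in the uniqueness ball of
Lemma~\ref{Lper}, and hence on $\mathcal B_3$.

\paragraph{Small amplitudes.}
Choose a bounded open set $\cN\supset\Gamma$ whose closure lies in
$\{\alpha>-3\}$ and in the neighbourhood of Lemma~\ref{Lcone}(ii). Take nonzero
solutions of \eqref{tur} in $\overline\cN\cap\{\alpha\le\alpha_0\}$ with
$\eps\to0$. By compactness, a subsequence converges to a solution of \eqref{ost}.
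If the limit is zero, the linearisation there is singular, so $\alpha=-2$. In all
cases the limit belongs to $\Gamma$.

Consequently, for small $\eps$, there are no nonzero solutions on
$\partial\cN\cap\{\alpha\le\alpha_0\}$. The Turing point is simple and is the only
bifurcation point in $\overline\cN$. Also, $\overline\cN$ contains no nonzero
constant solutions, since $m_\eps(0)\to\infty$. Apply the global bifurcation
theorem in $\cN\cap\{\alpha<\alpha_0\}$. It gives a continuum from the Turing
point to a solution with $\alpha=\alpha_0$, which is within $o(1)$ of $\Gamma$.
After a shift by $\pi$, if necessary, this solution is within $o(1)$ of a cone
solution. Call the resulting continuum $\mathcal B_1$.

The scalings \eqref{spike} and \eqref{tur} are related by
$\Phi=\alpha^{-1}\phi(\cdot/\sqrt\alpha)$, and $b\to0$ at $\alpha=\alpha_0$. By
the choice of $\alpha_0$ and the uniqueness in Lemma~\ref{Lsp}, the solution just
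found is the first point of $\mathcal B_2$.

\paragraph{Conclusion.}
The set $\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3$ is connected. The symmetry
$(C,u(x))\mapsto(-C,-u(L_T-x))$ maps $\mathcal B_3$ to itself and interchanges the
Turing points. We let $\mathcal B$ be the union of this set and its image.

To reach a solution of Theorem~\ref{T1}, choose $\mu_1>f'(\ub_0)$. Then keep
$\mu$ fixed and increase the half-period from $L_T$ to $L$ in Lemma~\ref{Lsp}. To
reach a solution of Theorem~\ref{T2}, use Lemma~\ref{Lred}. The profiles with
parameters $(A_0,B_0,C_0)$ and half-period in $[0,L]$ form a compact arc of
regular profiles with $0<s<1$. Apply Lemma~\ref{Lper} to a compact neighbourhood
of this arc. Starting on $\mathcal B_3$, follow the values of $(L,s)$ along the
arc, and then adjust $s$ by $\cO(\eps)$ to reach the prescribed $C$. \qed

\section{Discussion}

For two inhibitors, Theorems~\ref{T2} and~\ref{T4} give the following picture.
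The branch starts at a Turing point with $C\approx(\Sigma-\frac23)/\sqrt3$, and a
spike grows as $C$ increases towards $\Sigma$. The spike then widens into a
plateau while $C$ decreases towards $-\Sigma$. The sequence is reversed on the way
to the other Turing point. For periods of order one, the spikes are unstable and
the plateau patterns are stable. The latter exist for all periods if the constant
state corresponding to the longer plateau is hyperbolic in the fast system.

\subsection{Future research}

Two questions are not settled here. First, for $A_0B_0<0$ we have the persistence
result of Remark~\ref{Rmix}, but no classification of the patterns with two fast
transitions. Second, Theorem~\ref{T4} continues in $C$ at the Turing period, and
reaches periods of order one by varying $L$. We have not proved that the curves
computed in \cite{BDHL}, where $A$ varies and $L$ is fixed of order one, meet the
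constant state. The symbol in \eqref{ost} is not monotone on the modes of such a
long domain, so our cone is not invariant there.

\appendix

\section{Proof of Lemma~\ref{Lred}}\label{A:red}

For bounded $q\ge0$ and $Y=(y_1,y_2)$, put
\[
\cM Y=\big(-d_1^2y_1''+(1+\Sigma q)y_1+\beta(y_1-y_2),\ -d_2^2y_2''+y_2-y_1\big).
\]
This operator is cooperative and has the strict supersolution $(1,1+a)$ for small
$a>0$. So the maximum principle holds: if $\cM Y\ge0$, and at each end point
either $Y$ or its outward derivative is nonnegative, then $Y\ge0$. The scalar
strong maximum principle and Hopf's lemma then apply to each component.

\paragraph{Step 1: shape and regularity.}
Let $Z=(z,\omega)$ come from a solution of \eqref{red}, and let $q=1/f'(u^0)$.
Since $(u^0)'=-qz'-2\delta_\ell$, differentiating \eqref{coop} gives
$\cM(-Z')=(2\Sigma\delta_\ell,0)$ with Dirichlet conditions. Hence $Z'<0$ in
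$(0,L)$ and $Z''(0)<0<Z''(L)$. As $z(\ell)=0$, it follows that $|z|<z_f$ and
$|u^0|\le1$. Since $u^0$ changes sign, $|C|=|(\cK u^0)(\ell)|<\Sigma$.

If $\zeta$ solves \eqref{reg}, then $\cM(\zeta,G_{d_2}\zeta)=(\dot C,0)$ with
Neumann conditions. So $\zeta$ has the sign of $\dot C$ everywhere, and
$\zeta(\ell)=0$ forces both to vanish. The solution is therefore regular.

\paragraph{Step 2: variations.}
Let $\ell_+=\ell$ and $\ell_-=L-\ell$. Shooting from both ends turns \eqref{red}
into five smooth equations: $Z$ and $Z'$ match at the transition, and $z=0$ there.
There are seven unknowns, namely $Z$ at both ends, $\ell_\pm$ and $C$. Measure $x$
from the transition when differentiating. The solutions of the linearised system
are then
\[
\dot Z=\dot\ell_+Y^+-\dot\ell_-Y^-+\dot C\,Y^0,\qquad\text{subject to }\dot z(\ell)=0 .
\]
Here $\cM Y^\pm=0$ and $\cM Y^0=(1,0)$. The boundary conditions are homogeneous
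Neumann, except that $(Y^+)'(0)=Z''(0)$ and $(Y^-)'(L)=Z''(L)$. By Step 1 and the
maximum principle, $Y^\pm$ and $Y^0$ are positive on $[0,L]$.

The kernel is thus two dimensional, and the solutions form a smooth surface. It is
locally a graph over $(L,\ell)$ and over $(L,C)$. At fixed $L$ the constraint
gives $dC/d\ell=-(y_1^++y_1^-)(\ell)/y_1^0(\ell)<0$. At fixed $C$ it shows that
$\ell_+$ and $\ell_-$ both increase with $L$.

\paragraph{Step 3: the amplitude increases with $L$.}
For $i=1,2$ let $\rho_i=y_i^+/y_i^-$ and $J_i=-d_i^2(y_i^-)^2\rho_i'$. Both $J_i$
are positive at $0$ and at $L$. The equations $\cM Y^\pm=0$ give
\[
J_1'=\beta y_1^-y_2^-(\rho_2-\rho_1)=-\beta J_2' .
\]
So $J_1+\beta J_2$ is a positive constant. We claim that $J_1>0$, which is clear
if $\beta=0$. If $\beta>0$ and $J_1$ had a nonpositive minimum, then
$\rho_1=\rho_2$ and $J_2>0$ at that point. This gives $\rho_2'<0\le\rho_1'$, and
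so $J_1''=\beta y_1^-y_2^-(\rho_2'-\rho_1')<0$, which is impossible.

Thus $\rho_1$ is strictly decreasing. At fixed $C$ we have
$\dot z=y_1^-(\dot\ell_+\rho_1-\dot\ell_-)$, which vanishes at $\ell$. For
$\dot L>0$ it is therefore positive at $0$ and negative at $L$. Since $z'=0$ at
the ends, $\|z\|_\infty=\max(z(0),-z(L))$ increases strictly with $L$.

\paragraph{Step 4: continuation.}
Fix $|C|<\Sigma$. By Step 1, every solution has $z=\cO(L^2)$ as $L\to0$. So for
small $L$ all solutions lie on the graph $(C^0,z^0)$ through the profiles at
$L=0$. On this graph $C^0$ decreases strictly from $\Sigma$ at $s=0$ to $-\Sigma$
at $s=1$. Hence there is exactly one solution for small $L$, and it has the stated
limit.

The set of solutions is compact when $L$ stays in a compact subset of
$(0,\infty)$ and $\|z\|_\infty$ stays away from $z_f$. Indeed, a limit with
$\ell\in\{0,L\}$ would have $\cM Z'=0$, hence $z=0$ and $|C|=\Sigma$. By Steps 2
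and 3, every solution can therefore be continued at fixed $C$ down to $L=0$. So
all solutions lie on one curve, parametrised by an interval $0<L<\Lm$. If
$\Lm<\infty$, then $\|z\|_\infty\to z_f$ as $L\to\Lm$.

\paragraph{Step 5: the longer plateau has the larger amplitude.}
By the symmetry $(C,z(x))\mapsto(-C,-z(L-x))$ we may assume $\ell\le L/2$. We
claim that then $C\ge0$ and $z(0)\le-z(L)$.

Put $Y(x)=Z(\ell-x)+Z(\ell+x)$ on $[0,\ell]$. Since $h_-(z)=-h_+(-z)$, we have
$\cM Y=(2C,0)$, where now $q>0$ is a difference quotient of $-h_+$. Also
$Y'(0)=0$, $Y'(\ell)\le0$ and $y_1(0)=0$. If $C<0$, the maximum principle would
give $y_1(0)<0$. So $C\ge0$.

Suppose $y_1$ has a positive maximum at $x_1\in(0,\ell]$. Then $y_1'(x_1)=0$ and
$y_1''(x_1)\le0$, so $2C+\beta y_2(x_1)>0$. Comparison on $[0,x_1]$ with a constant
pair gives $y_2\ge\min(0,y_2(x_1))$. Hence $2C+\beta y_2\ge0$ on $[0,x_1]$. The
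scalar maximum principle for the first equation now gives $y_1(0)>0$, a
contradiction. Therefore $y_1(\ell)\le0$, and $z(0)\le-z(2\ell)\le-z(L)$.

\paragraph{Step 6: finiteness of $\Lm$.}
Keep $\ell\le L/2$ and put $\Theta=(\Sigma-\frac23)/\sqrt3-|C|$. On $[\ell,L]$,
\[
d_1^2z''+\beta(\omega-z)=(d_1^2z+\beta d_2^2\omega)''=g(z):=z-\Sigma h_-(z)-C .
\]
The function $g$ is increasing, with $g(-z_f)=\Theta$.

If $\Lm<\infty$, then $z(L)\to-z_f$ by Step 5. Since $z''(L)>0$, the limit
satisfies $\Theta\ge\beta(G_{d_2}z-z)(L)$. The limiting $z$ vanishes somewhere and
has its minimum $-z_f$ at $L$, so $(G_{d_2}z-z)(L)>0$. Thus $\Theta\ge0$, and
$\Theta>0$ if $\beta>0$.

Conversely, let $\Theta>0$. The bounded function $d_1^2z+\beta d_2^2\omega$ has
second derivative at least $\Theta$ on an interval of length at least $L/2$. This
bounds $L$. If $\Theta=\beta=0$, then $t=z+z_f$ satisfies $t''\ge c\sqrt t$ and
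$t'(L)=0$. Hence $(t')^2\ge c(t-t(L))^{3/2}$, and
$L/2\le L-\ell=\cO\big(\int_0^{z_f}t^{-3/4}\,dt\big)$ is again bounded. This
proves Theorem~\ref{T2}(i) and the lemma. \qed

\section{Proof of Lemma~\ref{Lcone}}\label{A:cone}

We first derive an equation for the differences $\Delta_n=a_n-a_{n+1}$, $n\ge1$,
of any solution of \eqref{ost}. Let $\tilde a$ be the sequence $a$ with $a_0$
replaced by $a_1$. Then $(M(n)+2a_1)a_n=(\tilde a*\tilde a)_n$ for $n\ge1$, and
$\tilde a=\sum_{j\ge1}\Delta_j\mathbf 1_{[-j,j]}$. From $n$ to $n+1$, the sequence
$\mathbf 1_{[-i,i]}*\mathbf 1_{[-j,j]}$ drops by one if $|i-j|\le n\le i+j$, and is
otherwise unchanged. Hence
\begin{equation}\label{diff}
(M(n)+2a_1)\Delta_n=(M(n+1)-M(n))a_{n+1}+\sum_{|i-j|\le n\le i+j}\Delta_i\Delta_j .
\end{equation}
Note that $M(n)$ is strictly increasing for $n\ge1$.

\paragraph{Part (i).}
A cone solution has $a_1>0$ and $M(n)a_n\ge a_1a_{n-1}$ for $n\ge2$. So all
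$a_n>0$, and $a_1\le M(2)$. For $n=1$,
\begin{equation}\label{n1}
M(1)a_1=2\sum_{j\ge1}a_ja_{j+1},\qquad\text{hence}\qquad
0<\alpha+2=M(1)\le2\sum_{j\ge1}a_j .
\end{equation}
By \eqref{diff}, all $\Delta_n>0$. Let $Q=\sum_{j\in\mathbb Z}a_j^2$. Then
\eqref{n1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Q}
Q\le2a_1^2+M(1)a_1\le3M(2)a_1,\qquad a_n\le Q/M(n).
\end{equation}
For $\alpha\le\alpha_0$ this bounds $\phi$ in $H^1$, and then \eqref{ost} bounds
it in $H^3$. By \eqref{n1}, cone solutions can tend to zero only at $\alpha=-2$.
So $\Gamma$ is compact.

\paragraph{Part (ii).}
Let a nonzero solution satisfy $a_n>0$ and $\Delta_n>0$ for $n=1$ and for every
$n\geq 1$ with $M(n)\le5\|\phi\|$. We claim that it is a cone solution. Write
$a^-$ and $\Delta^-$ for the suprema of the negative parts of the two sequences.

By \eqref{ost}, $M(n)a_n\ge-2\|\phi\|a^-$. So $a^-\le\frac25a^-$, and $a^-=0$. In
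the sum in \eqref{diff}, each $i$ occurs with at most $2i+1$ values of $j$, and
$\sum_i(2i+1)|\Delta_i|\le2\|\phi\|$. Hence
$(M(n)+2a_1)\Delta_n\ge-4\|\phi\|\Delta^-$. So $\Delta^-\le\frac45\Delta^-$, which
proves the claim.

Near a cone solution, the hypothesis of the claim consists of finitely many strict
inequalities, and these persist. Near $(-2,0)$ we have $M(2)>5\|\phi\|$, and
\eqref{ost} gives $\sum_{n\ge2}(1+n)|a_n|=\cO(\|\phi\|^2)$. So $|a_1|>|a_2|$ for a
nonzero solution. After a shift by $\pi$, if necessary, the claim applies.

\paragraph{Part (iii).}
Let $\alpha$ be large, $N=\lfloor\sqrt\alpha/12\rfloor$ and
$\sigma=2\sum_{j=1}^Na_j$. For $n>2N$,
\[
M(n)a_n\ge2\sum_{j=1}^Na_j(a_{n-j}+a_{n+j}).
\]
Divide by $a_n$ and sum over $2N<n\le6N$. For each $j$ there are at least $3N$
pairs $(n,n+j)$ in this range, and $a_{n+j}/a_n+a_n/a_{n+j}\ge2$. Thus
$4NM(6N)\ge6N\sigma$, which gives $\sigma\le\frac56M(1)$. In particular,
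$a_N\le\sigma/(2N)=\cO(\sqrt\alpha)$.

By \eqref{n1}, $M(1)a_1\le\sigma a_1+2\sum_{j>N}a_j^2$. So
$M(1)a_1\le12\sum_{j>N}a_j^2$. Combining this with \eqref{Q} gives
\[
Q\le48\sum_{j>N}\min(a_N,Q/j^2)^2\le64\,a_N^{3/2}Q^{1/2}.
\]
Therefore $Q=\cO(\alpha^{3/2})$ and $a_n=\cO(\alpha^{3/2}/(\alpha+n^2))$.

Define $g_\alpha(k)=a_n/\sqrt\alpha$ for $n-1<|k|\sqrt\alpha\le n$. These
functions decrease in $|k|$ and are uniformly $\cO(1/(1+k^2))$. By Helly's
theorem, any sequence with $\alpha\to\infty$ has a subsequence converging
pointwise to some $g$. Dominated convergence in \eqref{ost} and \eqref{n1} gives
$(1+k^2)g=g*g$ almost everywhere, and $\int g\ge1$. So $\int g(k)e^{ik\xi}dk$ is a
nonzero even $H^1$ solution of $-\Phi''+\Phi=\Phi^2$, and it equals $\Phi_0$.

The functions $\alpha^{-1}\phi(\cdot/\sqrt\alpha)$ converge to $\Phi_0$ locally
uniformly. By Parseval's identity and dominated convergence, their norms in
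$H^1(0,\pi\sqrt\alpha)$ converge to $\|\Phi_0\|_{H^1(0,\infty)}$. Weak convergence
together with convergence of the norms gives (iii). \qed

\end{document}
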